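# The exact linear-in-$T$ law for anharmonic overdamped phasons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damped phasons are held responsible for the glass-like linear specific heat of incommensurate structures, but existing derivations treat them as independent harmonic modes. We prove the law for interacting modes. Consider a three-dimensional solid with $N$ degrees of freedom, Ohmic friction $\gamma$ and any uniformly convex potential, with or without disorder, quasi-periodicity or a gap. Its entropy is $S=\frac{\pi}{3}\gamma T\operatorname{tr}\chi+O(NT^{3/2}\ln^6(1/T))$, where $\chi$ is the exact static susceptibility. The error is uniform in $N$ and optimal up to the logarithm. The specific heat obeys the same law as a lower bound at each temperature and as an equality in the mean. The lower bound comes from an inequality that holds at all temperatures, even for non-convex potentials. In two dimensions the coefficient grows like $\ln(1/T)$.

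***Introduction*** – A term linear in $T$ in the specific heat of an insulator was long taken as a signature of glasses [1]. It is also measured in incommensurate crystals [2]. Baggioli and Zaccone [3] proposed that it follows in both cases from low-energy diffusive modes, with

$$C\sim k_D\,T/D \tag{1}$$

per unit volume, where $D$ is the diffusion constant and $k_D$ the Debye momentum.

The quantitative support for this picture is harmonic. Cano and Levanyuk [4] obtained (1) by summing over independent damped oscillators, as had been done for vortex lattices [5]. Moiré phasons were later treated at the same level [6]. Even the harmonic results disagree. Jiang *et al.* [7] find $T^{5/2}$ at the lowest temperatures for gapless phasons, and a linear regime whose coefficient decreases with the damping. They suggest that a pinning gap explains the difference from [4], and leave the question open.

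For a single impurity in an Ohmic bath, the Wilson ratio ties the linear coefficient to the static susceptibility [8]. Diagrammatic reasoning of Luttinger–Ward type [9] suggests a similar relation for a solid. It does not control a macroscopic number of interacting modes whose relaxation times diverge, and we know of no proof in that setting.

In this Letter we give one, with no expansion in the anharmonicity. We also prove a quantitative lower bound on $C$ at every temperature. It refines, for these systems, the positivity of the impurity specific heat found by Friedan and Konechny [10].

***Incommensurate structures*** – Set $\hbar=k_B=1$ and $\beta=1/T$. Let $\phi\in\mathbb R^N$ collect the phason and amplitude displacements, with equation of motion

$$m\ddot\phi+\gamma\dot\phi=-\nabla V(\phi).$$

A harmonic branch of stiffness $mv^2k^2$ is diffusive at small $k$, with $D=mv^2/\gamma$, as in [3]. We allow any smooth $V$, with its minimum at $0$, such that

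$$A\preceq\nabla^2V(\phi)\preceq B\quad\text{for all }\phi, \tag{2}$$

where $A$ and $B$ are positive definite matrices. Let $a_i$ be the eigenvalues of $A$. We say that the structure has dimension $d$ if

$$\#\{i:a_i\le a\}\le bN a^{d/2}\quad\text{for all }a>0. \tag{3}$$

An example is a clamped cube in $\mathbb Z^d$ with $V=\sum W_{xy}(\phi_x-\phi_y)$, summed over bonds, and $0<\kappa_-\le W''_{xy}\le\kappa_+$. The functions $W_{xy}$ may vary from bond to bond quasi-periodically or randomly, and convex pinning terms may be added. A gapped system satisfies (3) for every $d$.

Friction is quantized with the Caldeira–Leggett bath [11]. Put $\omega_n=2\pi nT$ and $\phi_n=\beta^{-1/2}\int_0^\beta e^{-i\omega_n\tau}\phi\,d\tau$. The Euclidean action is

$$\frac12\sum_{n\in\mathbb Z}K_n|\phi_n|^2+\int_0^\beta V(\phi)\,d\tau,\qquad K(\omega)=m\omega^2+\gamma|\omega|,\quad K_n=K(\omega_n).$$

The free energy is

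$$F=\frac T2\sum_n\operatorname{tr}\ln(A+K_n)-T\ln\Big\langle e^{-\int(V-\frac12\phi\cdot A\phi)d\tau}\Big\rangle_{G},$$

where $G$ is the Gaussian measure of covariance $(A+K)^{-1}$. As usual, a divergent $T$-independent zero-point energy is dropped. Up to that constant, $F$ is the limit for finite baths of the total free energy minus that of the bath alone. We write $S=-F'$ and $C=-TF''$.

The covariance matrix of $\phi_n$ in the full interacting measure is the susceptibility $\chi(i\omega_n)$. Let $x_n$ be its trace, so that $x_0$ is the static value, and write $x(T)=x_1$. With $y_i=\gamma T/a_i$, define

$$\mathcal N_1(T)=\sum_i\frac{y_i}{1+y_i},\qquad \mathcal N(T)=\sum_i\Big[\ln(1+y_i)-\frac{y_i}{1+y_i}\Big].$$

Both increase with $T$. The second essentially counts the modes that relax more slowly than $T$, and it satisfies

$$(\gamma T)^2\operatorname{tr}(A+\gamma T)^{-2}\le2\mathcal N(T). \tag{4}$$

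***Specific Heat*** – Below, $c$ denotes numerical constants, independent of all parameters.

**Theorem 1.** *Assume (2). If $mT\le\gamma$, $T/2\le T'\le T$ and $\Lambda\ge1$, then*

$$\Big|F(T)-F(T')+\frac{\pi\gamma}{6}x(T)(T^2-T'^2)\Big|+\gamma T^2|x(T)-x(T')|\le cT\big[\Lambda^6\mathcal N(T)+e^{-\Lambda/2}\mathcal N_1(T)\big].$$

**Theorem 2.** *Let $V$ be smooth, not necessarily convex, with polynomially bounded derivatives and $V\ge a|\phi|^2-\mathrm{const}$ for some $a>0$. Put $z=\sqrt{2\pi\gamma T}\,\phi_1$ and $z\cdot z=\sum_jz_j^2$. At every temperature,*

$$C(T)\ge\frac16\Big(\langle|z|^2\rangle-\frac12\langle|z\cdot z|^2\rangle\Big). \tag{5}$$

*Under (2) one has*

$$C(T)\ge\frac\pi3\gamma T\,x(T)-\frac23\,\mathcal N(2\pi T). \tag{6}$$

Together they give the low-temperature law.

**Corollary.** *Assume (2), and (3) with $d=3$. Then $x_*=\lim_{T\to0}x_0$ exists and lies between $\operatorname{tr}B^{-1}$ and $\operatorname{tr}A^{-1}$. Put*

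$$\Gamma=\frac\pi3\gamma x_*,\qquad\delta=T^{1/2}\ln^6(1/T).$$

*As $T\to0$, with constants depending only on $m,\gamma,b$,*

$$F(T)-F(0)=-\tfrac12\Gamma T^2+O(NT^2\delta),\qquad S(T)=\Gamma T+O(NT\delta), \tag{7}$$

$$C(T)\ge\Gamma T-O(NT\delta),\qquad\frac1T\int_0^T\Big|\frac{C(t)}t-\Gamma\Big|dt=O(N\delta). \tag{8}$$

*For $d=2$ instead,*

$$F(T)-F(0)=-\frac{\pi\gamma}6x(T)T^2+O\big(NT^2(\ln\ln\tfrac1T)^6\big),\qquad C(T)\ge\frac\pi3\gamma Tx(T)-O(NT). \tag{9}$$

*Proof.* For $d=3$, (3) gives $\mathcal N=O(NT^{3/2})$ and $\mathcal N_1=O(NT)$. Take $\Lambda=\ln(1/T)$ in Theorem 1 and sum over the temperatures $2^{-j}T$. This shows that $x(T)$ converges at rate $O(N\delta)$ and gives the expansion of $F$. Lemma 2 below gives $|x_0-x_1|=O(NT^{1/2})$, so the limit is $x_*$, and it also gives the bounds on $x_*$. The first part of (8) now follows from (6).

Consequently, for large enough $c'$, the function

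$$R(T)=F(0)-F(T)-\tfrac12\Gamma T^2+c'NT^2\delta$$

is convex at small $T$. It is also $O(NT^2\delta)$. Comparing $R'(T)$ with the slopes of the chords over $[T/2,T]$ and $[T,2T]$ gives $R'=O(NT\delta)$, which is the entropy law. Since $R''\ge0$, we get $\int_0^T|R''|=O(NT\delta)$, which completes (8).

For $d=2$, $\mathcal N=O(NT)$ and $\mathcal N_1=O(NT\ln(1/T))$. Take $\Lambda=2\ln\ln(1/T)$, sum as before, and use (6). ∎

For the unpinned two-dimensional example with $N\ge1/T$, Lemma 2 places $x(T)$ between two positive multiples of $N\ln(1/T)$. The first terms in (9) therefore dominate.

For a harmonic three-dimensional branch, $x_*=k_D/(2\pi^2mv^2)$ per unit volume. Then $\Gamma=k_D/(6\pi D)$, which recovers (1) with the prefactor of [4]. This case also shows that the powers of $T$ in (7) are optimal. Its free energy is [11]

$$F(T)-F(0)=-\frac1\pi\int_0^\infty\frac{d\nu}{e^{\beta\nu}-1}\sum_i\arg(a_i-m\nu^2+i\gamma\nu). \tag{10}$$

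In infinite volume, the sum differs from $\gamma\nu x_*$ at leading order by a positive multiple of $N\nu^{3/2}\int d^3k\,[\arctan k^{-2}-k^{-2}]$. This integral is finite and negative, so a $T^{5/2}$ term is present.

***Derivation of the free energy*** – We compare the Ohmic bath with a gapped one, whose thermal effect is small, and then remove the gap. For $w>0$, let $F_w$ be the free energy with $\gamma|\omega|$ replaced by $\gamma\omega\tanh\omega w$, and put $\lambda=\beta/w$.

**Lemma 1.** *If $mT\le\gamma$, $\lambda\ge1$ and $T'\le T$, then*

$$|F_w(T)-F_w(T')|\le cT\big[\mathcal N(T)+e^{-\lambda/2}\mathcal N_1(T)\big].$$

*Proof.* We have

$$\gamma\omega\tanh\omega w=\frac{2\gamma}w\sum_{j\ge1}\frac{\omega^2}{\omega^2+\nu_j^2},\qquad\nu_j=\frac{\pi(j-\frac12)}w.$$

This kernel arises from attaching to each coordinate oscillators of frequencies $\nu_j$, by springs of constant $2\gamma/w$. Keep $j\le J$. In mass-weighted coordinates the Hamiltonian is $-\frac12\Delta+\mathcal U$, with $\Omega_A^2\preceq\nabla^2\mathcal U\preceq\Omega_B^2$. Here $\Omega_A$ and $\Omega_B$ are the frequency matrices of the harmonic systems with $\nabla^2V=A$ and $\nabla^2V=B$. We use three known results.

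(a) The ground state $\psi$ satisfies $\Omega_A\preceq-\nabla^2\ln\psi\preceq\Omega_B$ [12]. The two bounds are the Prékopa and Hölder inequalities applied to the Feynman–Kac formula.

(b) Let two probability densities $e^{-U_1},e^{-U_2}$ satisfy $\nabla^2U_1\preceq P\preceq\nabla^2U_2$ for a constant positive definite matrix $P$. Then the second is the image of the first under a 1-Lipschitz map [13].

(c) In that case, each eigenvalue of the form $\int|\nabla f|^2e^{-U_2}$ on $L^2(e^{-U_2})$ is at least the corresponding eigenvalue for $U_1$ [14].

The excitation energies are the eigenvalues of $\frac12\int|\nabla f|^2\psi^2$. By (a)–(c), each lies between its counterparts in the two harmonic systems. The thermal part of the free energy therefore also lies between its two harmonic values.

For a harmonic mode of stiffness $a$, the frequencies solve

$$a=\sigma_J(\nu):=m\nu^2+\frac{2\gamma}w\sum_{j\le J}\frac{\nu^2}{\nu_j^2-\nu^2}.$$

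The function $\sigma_J$ increases between its poles. So the number of frequencies below $\nu$ exceeds that of the bath by the indicator of $a<\sigma_J(\nu)$. Minus the integral of this indicator against $(e^{\beta\nu}-1)^{-1}$ is the mode's thermal free energy. In particular the harmonic value for $B$ is nonpositive. Letting $J\to\infty$,

$$|F_w(T)-F_w(T')|\le\sum_i\int_0^\infty\frac{\mathbf 1\{a_i<m\nu^2+\gamma\nu\tan\nu w\}}{e^{\beta\nu}-1}\,d\nu .$$

For $\nu\le\pi/4w$, the indicator forces $a_i<3\gamma\beta\nu^2$. This range contributes at most

$$-T\ln\big(1-e^{-(3y_i)^{-1/2}}\big)\le cT\Big[\ln(1+y_i)-\frac{y_i}{1+y_i}\Big].$$

For larger $\nu$, consider the period $[\pi j/w,\bar\nu]$ with $\bar\nu=\pi(j+1)/w$. The indicator is nonzero on a fraction of it that is at most

$$c\min\Big\{1,\frac{\gamma\bar\nu+m\bar\nu^2}{a_i}\Big\}\le c\lambda^2(j+1)^2\frac{y_i}{1+y_i}.$$

The Bose factor there is at most $ce^{-\pi\lambda\max(j,1/4)}$. Summing over $j\ge0$ gives $cT\lambda^3e^{-\pi\lambda/4}y_i/(1+y_i)$, which proves the lemma. ∎

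We interpolate between the two baths with

$$K^s=K-sM,\qquad M(\omega)=\gamma|\omega|(1-\tanh|\omega|w),\qquad0\le s\le1.$$

The next lemma shows that the trace of the susceptibility is nearly independent of frequency, even when its largest eigenvalue diverges. We drop the superscript $s$.

**Lemma 2.** *For each of these kernels, $(B+K_n)^{-1}\preceq\chi(i\omega_n)\preceq(A+K_n)^{-1}$. Moreover, for real $q_n$ and $n\ge1$,*

$$\operatorname{Var}\Big(\sum_{n\ge1}q_n|\phi_n|^2\Big)\le2\sum_{n\ge1}q_n^2\operatorname{tr}(A+K_n)^{-2}, \tag{11}$$

$$|x_n-x_1|\le7K_n\operatorname{tr}(A+K_1)^{-2},\qquad|x_0-x_1|\le\operatorname{tr}\big[A^{-1}-(A+K_1)^{-1}\big]. \tag{12}$$

*Proof.* Discretize imaginary time, replacing $\omega^2$ by the symbol of the lattice Laplacian. The estimates are then finite-dimensional, and they pass to the continuum limit. Since $K$ is a Bernstein function of $\omega^2$ with $K(0)=0$, the operator $-K$ generates a symmetric random walk $\tau_t$ on the time circle.

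The Brascamp–Lieb inequality [12] gives

$$\operatorname{Var}f\le\langle\nabla f\cdot(A+K)^{-1}\nabla f\rangle. \tag{13}$$

For linear $f$ this is the upper bound on $\chi$. The lower bound is the Cramér–Rao inequality, which says that the covariance is at least the inverse of the mean Hessian of the action. Applying (13) to the quadratic form, and then using the upper bound on $\chi$, gives (11).

For (12) we use the Helffer–Sjöstrand representation [15]:

$$\operatorname{Cov}(f,g)=\langle\nabla f\cdot\mathcal A^{-1}\nabla g\rangle,\qquad\mathcal A=\mathcal L+K+\nabla^2V(\phi(\tau)).$$

Here $-\mathcal L$ generates the Langevin dynamics of the path measure. Thus $x_n=\int_0^\infty r_n(t)\,dt$, where $r_n(t)\ge0$ is the sum of the diagonal elements of $e^{-t\mathcal A}$ over the $N$ normalized plane waves of frequency $\omega_n$.

Both $e^{-t\mathcal L}$ and $e^{-tK}$ are Markov operators. The Trotter formula therefore gives

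$$r_n(t)=\lim_{k\to\infty}\mathbb E\big[\operatorname{tr}\Pi_k\,\cos\omega_n(\tau_t-\tau_0)\big],$$

where $\Pi_k$ is a product of $k$ matrices $\exp(-t\nabla^2V/k)$ evaluated at random points. Hölder's inequality for Schatten norms gives $|\operatorname{tr}\Pi_k|\le p(t):=\operatorname{tr}e^{-tA}$ on every path. Since $\mathbb E\cos\omega_n(\tau_t-\tau_0)=e^{-tK_n}$,

$$r_n(t)\le p(t),\qquad|r_0(t)-r_n(t)|\le p(t)(1-e^{-tK_n}). \tag{14}$$

Integrating over $t$ with $n=1$ proves the second part of (12).

For the first part we also need decay at large $t$. The operator $\mathcal A$ commutes with the simultaneous rotation of $\tau$ and of the path. A plane wave with $n\ne0$ lies in a sector with nontrivial rotation eigenvalue, and we claim that $\mathcal A\ge K_1$ there.

Split a vector field $\xi$ of that sector into its time average $\bar\xi$ and the rest. On the rest, $K\ge K_1$. The function $\bar\xi(\phi)$ acquires a nontrivial phase under rotation of the path, so its conditional mean given $\phi_0$ vanishes. Given $\phi_0$, the action has Hessian at least $K_1$. The Poincaré inequality then gives $\langle\bar\xi^*\cdot\mathcal L\bar\xi\rangle\ge K_1\langle|\bar\xi|^2\rangle$, which proves the claim.

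With $t_0=1/K_1$, it follows that $r_n(t)\le p(t_0)e^{-K_1(t-t_0)}$ for $t\ge t_0$ and $n\geq1$. Combining this with (14),

$$|x_n-x_1|\le2K_n\int_0^{t_0}t\,p(t)\,dt+\frac{p(t_0)}{K_1}\le\Big(2eK_n+\frac4eK_1\Big)\operatorname{tr}(A+K_1)^{-2}.$$

Since $K_1\le K_n$ and $2e+4/e<7$, the lemma follows. ∎

*Proof of Theorem 1.* Let $\lambda\ge1$ and $Q=\sum_{n\ge1}M(\omega_n)|\phi_n|^2$. Along the interpolation,

$$\partial_sF=-T\langle Q\rangle_s,\qquad\partial_sx_1=\operatorname{Cov}_s(|\phi_1|^2,Q).$$

For $n\ge1$ we have

$$M(\omega_n)\le4\pi\gamma Tn\,e^{-4\pi n/\lambda},\qquad\gamma T/\lambda\le K^s_n\le c\gamma Tn^2.$$

By (4), $\operatorname{tr}(A+K_n^s)^{-2}\le2\lambda^2\mathcal N/(\gamma T)^2$. Equation (11) gives $\operatorname{Var}_sQ\le c\lambda^5\mathcal N$ and $\operatorname{Var}_s|\phi_1|^2\le c\lambda^2\mathcal N/(\gamma T)^2$. The Cauchy–Schwarz inequality bounds $\partial_sx_1$, and with (12) we get, for all $s$,

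$$|x_n(s)-x(T)|\le c\,(\lambda^{7/2}+n^2\lambda^2)\,\frac{\mathcal N}{\gamma T}.$$

Multiply by $M(\omega_n)$, sum over $n$ and integrate over $s$:

$$F(T)=F_w(T)+x(T)\,T\sum_{n\ge1}M(\omega_n)+O(\lambda^6T\mathcal N). \tag{15}$$

The Fourier transform of $M$ is

$$\int\frac{d\omega}{2\pi}M(\omega)e^{i\omega\tau}=\frac{\pi\gamma\cosh(\pi\tau/2w)}{4w^2\sinh^2(\pi\tau/2w)}-\frac\gamma{\pi\tau^2},$$

with value $\pi\gamma/24w^2$ at $\tau=0$. Poisson summation gives

$$T\sum_{n\ge1}M(\omega_n)=\frac{\pi\gamma}{48w^2}-\frac{\pi\gamma T^2}6+O\big(\gamma w^{-2}e^{-\pi\lambda/2}\big).$$

Lemma 2 gives $\gamma Tx(T)\le\mathcal N_1$, so the last term contributes $O(Te^{-\lambda/2}\mathcal N_1)$ to (15).

Now take $w=\beta/\Lambda$ or $w=\beta/2\Lambda$. At both temperatures $T$ and $T'$, we then have $\Lambda\le\lambda\le4\Lambda$. Subtract (15) at $T'$ from (15) at $T$ and use Lemma 1:

$$F(T)-F(T')+\frac{\pi\gamma}6\big[x(T)T^2-x(T')T'^2\big]=\frac{\pi\gamma}{48w^2}\big[x(T)-x(T')\big]+O(\varepsilon),$$

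where $\varepsilon=T[\Lambda^6\mathcal N(T)+e^{-\Lambda/2}\mathcal N_1(T)]$.

The left side does not depend on $w$. Comparing the two choices of $w$ gives $\gamma\Lambda^2T^2|x(T)-x(T')|\le c\varepsilon$. Substituting this back proves the theorem. ∎

***Derivation of the specific-heat bound*** – Following the idea of [10], we deform the thermal circle and use reflection positivity [16]. That work uses the zeroth and first harmonics of the deformation. The susceptibility enters through the second.

*Proof of Theorem 2.* Fix $N$ and $T$. In the angle $\theta=2\pi\tau/\beta$, the friction part of the action is

$$\frac\gamma{4\pi}\iint\frac{|\phi(\theta)-\phi(\theta')|^2}{4\sin^2\frac{\theta-\theta'}2}\,d\theta\,d\theta'. \tag{16}$$

Let $g=\sum g_ne^{in\theta}$ be small, smooth and real. Define $Z[g]$ by keeping (16), but evaluating the kinetic and potential terms with the time $d\tau=\frac\beta{2\pi}(1+g)\,d\theta$. The loop then has length $\beta(1+g_0)$, and $Z[0]=Z=e^{-\beta F}$.

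*Step 1: expansion of $Z[g]$.* Let $u$ be the angle proportional to the new time. Then $\theta=u+\epsilon(u)$, with $\epsilon'=-(g-g_0)+O(g^2)$. Write (16) in the variable $u$. It equals the undeformed expression minus

$$Y=\frac\gamma{2\pi}\iint(\partial_u\partial_{u'}\Phi)\;\phi(u)\cdot\phi(u')\,du\,du',\qquad\Phi=\ln\frac{\sin\frac12(\theta-\theta')}{\sin\frac12(u-u')}.$$

The kernel $\Phi$ is smooth, and $Z[g]=Z_{\beta(1+g_0)}\langle e^Y\rangle$. The path measure has a bounded density with respect to a Gaussian one, which justifies expanding in $\epsilon$. With $v=u-u'$ and $\Delta\epsilon=\epsilon(u)-\epsilon(u')$,

$$\Phi=\frac{\Delta\epsilon}2\cot\frac v2-\frac{(\Delta\epsilon)^2}{8\sin^2(v/2)}+O(\epsilon^3).$$

Put $z_p=\sqrt{\gamma\omega_p}\,\phi_p$ and $L_n=\sum_{0<p<n}\sqrt{p(n-p)}\;z_p\cdot z_{n-p}$. For $n\geq1$,

$$\tfrac12(e^{inu}-e^{inu'})\cot\tfrac v2=i\sum_{p=0}^n e^{ipu+i(n-p)u'},$$

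with half weight at $p=0$ and $p=n$. The first-order part of $Y$ is therefore $\sum_{n\ge2}(-i\epsilon_n\bar L_n+\text{c.c.})$. By rotation invariance its mean vanishes at every temperature, and its variance is $2\sum_{n\ge2}|\epsilon_n|^2\langle|L_n|^2\rangle$.

The rotation average of the second-order part of $\Phi$ is

$$-\sum_{n\ge1}|\epsilon_n|^2\sum_{|p|<n}(n-|p|)e^{ipv}.$$

It contributes $-2\sum_{n\ge1}|\epsilon_n|^2\sum_{0<p<n}p(n-p)\langle|z_p|^2\rangle$ to $\langle Y\rangle$. Using $C=\beta^2\partial_\beta^2\ln Z$, and $|\epsilon_n|=|g_n|/n$ to first order,

$$\ln Z[g]=\ln Z+g_0\beta\partial_\beta\ln Z+\frac12\sum_{n\in\mathbb Z}h_n|g_n|^2+o(g^2), \tag{17}$$

$$h_0=C,\qquad h_{\pm n}=\frac1{n^2}\Big[\langle|L_n|^2\rangle-2\sum_{0<p<n}p(n-p)\langle|z_p|^2\rangle\Big].$$

In particular $h_1=0$ and $h_2=\frac14\langle|z\cdot z|^2\rangle-\frac12\langle|z|^2\rangle$. In the Gaussian measure, $\langle|z_p|^2\rangle\le N$ and $\langle|L_n|^2\rangle\le Nn^3$. The bounded density then gives $h_n=O(|n|)$.

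*Step 2: positivity.* Let $f_1,f_2$ be small, smooth and supported in $(0,\pi)$, and write $\tilde f(\theta)=f(-\theta)$. We claim that

$$Z[f_1+\tilde f_2]^2\le Z[f_1+\tilde f_1]\,Z[f_2+\tilde f_2]. \tag{18}$$

Fix $\phi(0)$ and $\phi(\pi)$. The kinetic term makes the two arcs independent Brownian bridges. The potential and the friction within each arc give a positive weight that depends on that arc alone. The zero-point subtraction is proportional to the length, so it also splits between the arcs.

The arcs interact only through

$$\exp\Big[-\frac\gamma{2\pi}\int_0^\pi\!\!\int_0^\pi\frac{|\phi(\theta)-\phi(-\theta')|^2}{4\sin^2\frac{\theta+\theta'}2}\,d\theta\,d\theta'\Big], \tag{19}$$

which does not depend on $g$. For $0<v<2\pi$,

$$\frac1{4\sin^2(v/2)}=\int_{-\infty}^\infty\frac{\nu\,e^{\nu(\pi-v)}}{2\sinh\pi\nu}\,d\nu .$$

Truncate this integral to a finite range. Then (19) is a product of two equal one-arc factors and the exponential of a positive semidefinite bilinear form. By Schur's theorem it is a positive semidefinite kernel on pairs of arcs. This persists as the truncation is removed, by monotone convergence. The Cauchy–Schwarz inequality gives (18).

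Insert $f_1=-f_2=tf$ in (18), use (17), and let $t\to0$. With the distribution $h(v)=\sum h_ne^{inv}$, the result is

$$\iint h(\theta+\theta')f(\theta)f(\theta')\,d\theta\,d\theta'\ge0.$$

Letting $f$ concentrate at a point shows that $h\ge0$ on $(0,2\pi)$.

*Step 3: conclusion.* Pair $h$ with $(1-\cos v)^2$. The part of this test function within distance $\eta$ of $v=0$, cut off smoothly, has Fourier coefficients $O(\eta^5(1+\eta|n|)^{-3})$. Since $h_n=O(|n|)$, it contributes $O(\eta^3)$. The rest contributes a nonnegative amount. Hence

$$\tfrac32h_0-2h_1+\tfrac12h_2\ge0,$$

which is (5).

Under (2), apply (13) to the real and imaginary parts of $z\cdot z$, whose mean is zero. With Lemma 2 and (4),

$$\langle|z\cdot z|^2\rangle\le4(\gamma\omega_1)^2\operatorname{tr}(A+K_1)^{-2}\le8\mathcal N(2\pi T).$$

Since $\langle|z|^2\rangle=2\pi\gamma Tx(T)$, this gives (6). ∎

***Discussion*** – Three conclusions follow.

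(I) The linear term survives anharmonicity of any strength compatible with (2). Interactions, disorder and quasi-periodicity affect its coefficient only through the static susceptibility. The error bounds do not involve $B$. Given $\gamma$, the relation $\Gamma=\frac\pi3\gamma x_*$ can be tested against scattering data with no adjustable parameter.

(II) The linear term is caused by friction and does not require diffusion. A gapped amplitudon obeys the same law. In three dimensions the modes with $Dk^2\lesssim T$ affect only the $T^{3/2}$ correction, and (1) is the special case of a harmonic branch with a single stiffness. In two dimensions, the case relevant to twisted bilayers, unpinned phasons give at least $T\ln(1/T)$.

(III) The estimates are uniform in the gap, so pinning does not explain the disagreement between [4] and [7]. The cause can be read from (10). Per mode, the thermodynamic density of states is $\pi^{-1}(2m\nu\operatorname{Im}\chi+\gamma\operatorname{Re}\chi)$. The spectral prescription of [7] keeps only the first term. The second accounts for the shift of the bath modes and carries the linear law.

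The results have limits. The upper bound on $C$ is proved only in the mean, so narrow peaks of total weight $O(NT\delta)$ in $C/T$ are not excluded. The friction is assumed to be the same for every coordinate and independent of frequency and temperature, and we have not derived it microscopically. Coupling to undamped acoustic phonons is not included, and we make no claim about the boson peak. For non-convex potentials only (5) is established. It shows that a linear lower bound for such systems, including glasses with Ohmic friction, needs only control of the second and fourth moments of the first Matsubara mode.
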